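# Shortest-Path Interdiction for Digraphs Beyond Exhaustive Search

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a weighted digraph with terminals $s$ and $t$, the *shortest-path interdiction* problem, also known as the *$k$ most vital edges* problem, asks for $k$ edges whose deletion maximizes the distance from $s$ to $t$.

The problem is W[1]-hard in $k$, and under the Unique Games Conjecture it has no constant-factor approximation in polynomial time. To the best of our knowledge, it was open whether any constant factor can be achieved in time $f(k)\,n^{O(1)}$, even in undirected graphs with unit lengths.

We give a deterministic $(1-\epsilon)$-approximation that runs in time $2^{\tilde O(k^3/\epsilon)}\,m^{1+o(1)}$ for polynomially bounded lengths. For all fixed $k$ and $\epsilon$, the running time is near-linear. The algorithm never exceeds the budget, and it extends to vertex deletions and deletion costs. Our main tool is *propagation synchronization*, which Kyng, Meierhans and Probst Gutenberg developed for incremental shortest paths. We use it to represent all short detours by a family of paths in which every vertex appears only polylogarithmically often.

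## 1 Introduction

How much can a few failures delay the traffic between two points of a network? This is one of the oldest questions in network interdiction [FH77, CS82, BGV89, IW02]. Its decision version is the length-bounded cut problem: delete $k$ edges so that no $s$–$t$ path of length less than $L$ survives.

For $L=\infty$ this is the minimum cut problem. For finite $L$ there is no max-flow min-cut theorem [BEH+10], and the general-purpose method is exhaustive search: compute a shortest path, try each of its edges, and recurse. This puts $k$ in the exponent of the running time.

In this article, we show that an arbitrarily small loss in the distance removes $k$ from the exponent of the input size.

### 1.1 Prior Work

We review the results closest to ours and defer the others to Appendix A. The graph has $n$ vertices, $m$ edges and integer lengths between $0$ and $W$. We write $\mathrm{OPT}$ for the largest $s$–$t$ distance that $k$ deletions can cause.

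**Lower Bounds.** The problem is NP-hard [BGV89, BKS95], and it is NP-hard to approximate $\mathrm{OPT}$ within any factor below $2$ [KBB+08]. Lee [Lee17] ruled out every constant factor under the Unique Games Conjecture. Golovach and Thilikos [GT11] proved that the exact problem is W[1]-hard in $k$, already for unit lengths.

**Replacement Paths.** The exact distances under all relevant sets of $k\ge2$ failures can be listed in time $\tilde O(n^{k+1})$ [VWX22]; see also [HT26]. For constant $\epsilon$ and polynomial $W$, approximation reduces the time to $\tilde O(m)$ for one failure [Ber10] and to $\tilde O(n^2)$ for two [CZ24]. We know of no near-linear time approximation scheme in digraphs for any $k\ge 2$.

**Parameterized Algorithms.** With unit lengths, a short path has fewer than $L$ edges, so exhaustive search is fixed-parameter tractable in $k+L$ [GT11]. Bazgan et al. [BFN+19] study many further parameters, as well as approximation. The ratios they obtain with $k$ as the only parameter grow with $n$.

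**Flow Augmentation.** Kim, Kratsch, Pilipczuk and Wahlström [KKPW22] showed how to add edges to a digraph so that an unknown small minimal cut becomes a minimum cut. This solves several constrained cut problems, such as finding a cheapest cut with at most $k$ edges. A time-expanded graph turns interdiction into a constrained cut problem, but the cut has up to $kL$ edges. Rounding cannot make $L$ small, because it causes an error on every edge of a long path.

**Propagation Synchronization.** The same per-edge error is the main obstacle for lazy incremental shortest-path algorithms. Building on Chechik and Zhang [CZ21], Kyng, Meierhans and Probst Gutenberg [KMP22] control it by repeating Dijkstra's algorithm on dyadic batches of recently changed vertices. A path then collects error once per batch. Górkiewicz and Karczmarz [GK25] used this technique for insertions of edges that leave the source. Bernstein's progressive Dijkstra [Ber10, HKIM24] is an earlier, offline dyadic scheme for a growing set of sources.

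### 1.2 Our Contribution

Our main result is an efficient parameterized approximation scheme.

**Theorem 1.** *There is a deterministic algorithm that, given a directed or undirected graph, $k\geq 1$ and $\epsilon\in(0,1/2]$, finds a set $F$ of at most $k$ edges (or vertices) with $d_{G-F}(s,t)\ge(1-\epsilon)\mathrm{OPT}$ in time*
$$m\cdot\left(\frac{k\log n}{\epsilon}\right)^{O(k^3/\epsilon)}\log\log W\ \le\ 2^{O((k^3/\epsilon)\log(k/\epsilon))}\cdot m^{1+o(1)}\log\log W .$$

The method also handles deletion costs, with no loss in the budget.

**Theorem 2.** *Suppose that deletions have nonnegative costs, and call a set feasible if it has at most $k$ elements and cost at most $B$. A feasible set that achieves a $(1-\epsilon)$ fraction of the best feasible distance can be found deterministically. This takes the time of Theorem 1 plus $(k\log n/\epsilon)^{O(k^3/\epsilon)}\log\log W$ minimum cut computations on graphs with $O(km)$ edges.*

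**Both Relaxations Are Needed.** A running time polynomial in $k$ for every fixed $\epsilon$ would imply P = NP by [KBB+08]. A running time $f(k)(n/\epsilon)^{O(1)}$ would solve the unit-length problem exactly and imply FPT = W[1] by [GT11]. We do not know whether the exponential dependence on $1/\epsilon$ can be improved to $(1/\epsilon)^{g(k)}$.

**Relation to Earlier Techniques.** Algorithm 1 and Lemmas 4.1, 4.3 and 4.5 adapt the deterministic data structure of [KMP22] and its slack analysis. Three ideas are modeled on [KKPW22]: placing each solution vertex on an ordered list, making two lists for the same vertex agree in order, and finishing with a minimum cut. We construct the lists differently and do not invoke flow augmentation. When all lengths are zero, Theorem 2 recovers the known tractability of the weighted cut problem from [KKPW22].

## 2 Preliminaries

We work with a digraph $G=(V,E)$ with lengths $\omega(u,v)\in\{0,\dots,W\}$ and a set $U\subseteq V\setminus\{s,t\}$ of *deletable* vertices. We assume $4\le n\le m\le n^2$ and $W\ge4$, and count arithmetic operations at unit cost.

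The other variants reduce to this one with a linear increase in size. A deletable directed edge is subdivided by a deletable vertex. An undirected edge receives a middle vertex, which is joined to both endpoints in both directions by edges of the original length. This doubles all distances.

Most of the article concerns the following *gap problem*. Given $L>0$, either find $F\subseteq U$ with $|F|\le k$ and $d_{G-F}(s,t)\ge(1-\epsilon)L$, or correctly report that $\mathrm{OPT}<L$. We write $\lg$ for $\log_2$ and fix
$$R=\lceil 8k/\epsilon\rceil,\qquad \mu=L/R,\qquad \lambda=\lfloor\lg n\rfloor+1,\qquad \delta=\frac{\mu}{2\lambda},\qquad \kappa=\lambda(2\lambda R+1).$$

For a positive integer $i$, let $\mathrm{lsb}(i)$ be the largest power of two dividing $i$. The *batch* of $i$ is the integer interval $(i-\mathrm{lsb}(i),\,i]$.

## 3 Algorithms Overview

Fix an unknown set $F^*$ of at most $k$ *faults* with $d_{G-F^*}(s,t)\ge L$. Let $d(v)$ be the distance from $s$ to $v$ in $G-F^*$. We think of it as an arrival time.

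**Lines.** Guessing a fault costs a factor $n$. We instead guess a *line*: an ordered list of candidates, together with two times $a$ and $b$. The guess is valid if the list contains exactly one fault, all earlier candidates have $d\le a$, and all later candidates have $d>b$. The position of the fault stays unknown.

**Links.** Suppose a path leaves a candidate $p$ at the time $a$ of its line, and reaches a candidate $q$ before the time $b$ of its line. Unless this path contains a fault, it gives a constraint: if $p$ precedes its fault, then $q$ does not follow its fault. We call such paths *links*.

The constraints are implications, so they are easy to solve. We show that every solution to them solves the gap problem. If the true faults violate a constraint, then the corresponding link contains a fault, and we use it to build another line.

**A First Attempt.** Sort the links between two lines by their origins, discard the dominated ones, and concatenate the rest. A fault-free link before the violated one starts at a vertex that is reached on time, so all its vertices are reached on time. A fault-free link after the violated one ends at a vertex that is reached late, so all its vertices are reached late. The concatenation therefore looks like a valid line.

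The argument fails if many links contain a fault. With exact distances this can happen: all links may share one vertex, each reaching it slightly earlier than the previous one. Ignoring improvements smaller than $\delta$ prevents this, but it loses $\delta$ on every edge.

**Propagation Synchronization.** We insert the origins one at a time into the data structure of [KMP22]. The error on an entire path is then $O(\delta\log n)$, and every vertex is scanned at most $\kappa$ times.

In [KMP22], the bound on scans controls the update time. For us it also shows that each vertex lies on at most $\kappa$ links between two given lines. Hence at most $k\kappa$ of them contain a fault, and hashing isolates the violated one.

**Halving.** The violated link may contain several faults. We separate them with the same dyadic structure. Among the positions between the first and the last irregularity of the list, take the position $i$ with the largest $\mathrm{lsb}(i)$. All irregularities lie in the batch of $i$ and in the next block of the same size. We can discard one of these two blocks without knowing $i$, by discarding *every other* block of this size. Only the size and a parity must be guessed.

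**Known Faults.** We must avoid finding the same fault forever. To this end, a path that reaches a line between roughly $a$ and $b$ has to wait there until time $b$. If we find the fault of this line again, it is passed at a time outside this interval, and we can widen the interval by $\mu$.

**Conclusion.** Every round finds a new fault or widens an interval, so there are $O(k^2/\epsilon)$ rounds. Each has $(k\log n/\epsilon)^{O(k)}$ possible guesses. This gives the bound in Theorem 1.

## 4 An Algorithm for Unit Costs

### 4.1 Algorithm Description

A *line* is a triple $(X,a,b)$, where $X$ is a nonempty sequence of distinct vertices of $U$, and $a,b$ are multiples of $\mu$ with
$$2\mu\le a\le b+\mu\le L .$$
We also write $a_X$ and $b_X$ for its two times. A *configuration* is a set of at most $k$ vertex-disjoint lines. In addition, we use two dummy lines: the *source line* $(s)$ with $a=0$, and the *sink line* $(t)$ with $b=L-\mu$.

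A *selection* picks one vertex from each line of the configuration. A vertex is *left* of the selection if it is $s$ or precedes the picked vertex on its line. It is *right* of the selection if it is $t$ or follows the picked vertex on its line.

A configuration determines when a path that arrives at $v$ at time $\tau$ may depart:
$$\mathrm{dep}_v(\tau)=\begin{cases}\max(\tau,b)&\text{if $v$ lies on a line $(X,a,b)$ of the configuration and }\tau\ge a-2\mu,\\ \tau&\text{otherwise.}\end{cases}$$
This function is nondecreasing, and $\mathrm{dep}_v(\tau)\ge\tau$.

The algorithm explores a tree of configurations, starting from the empty one. At each node it computes links, looks for a selection, and generates children.

**Computing Links.** We run Algorithm 1 for the source line and for each line of the configuration. Let the line be $X=(u_1,\dots,u_N)$. We first add *roots* $r_1,\dots,r_N$ to the graph. The root $r_i$ has no incoming edges, has copies of the outgoing edges of $u_i$, and satisfies $\mathrm{dep}_{r_i}(\tau)=\tau$.

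> **Algorithm 1:** Propagate$(X)$
>
> Set $\hat d(v)\leftarrow\infty$ for all $v$. For each step $i=1,\dots,N$:
>
> 1. Set $\hat d(r_i)\leftarrow a_X$ and *touch* $r_i$.
> 2. Put all vertices touched during the steps in the batch of $i$ into a priority queue $Q$.
> 3. While $Q\neq\emptyset$, extract a vertex $u$ of minimum $\hat d(u)$. Each edge $(u,v)$ makes the *offer* $\tau=\mathrm{dep}_u(\hat d(u))+\omega(u,v)$. Ignore the offer if $\tau>L$. Otherwise:
>    - if $\lfloor\tau/\delta\rfloor<\lfloor\hat d(v)/\delta\rfloor$, set $\hat d(v)\leftarrow\tau$, touch $v$, and add $v$ to $Q$ if it is absent;
>    - else, if $v\in Q$ and $\tau<\hat d(v)$, set $\hat d(v)\leftarrow\tau$.

Whenever a vertex is extracted with an estimate that it had at no earlier extraction, we store a *record* of the vertex and this value. The parent of the record is the record whose offer produced the value. The records form a forest with one tree per root.

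Let $Y$ be the sink line or a line of the configuration, possibly $X$ itself. In the tree of $r_i$, consider the records of vertices of $Y$ with value at most $b_Y-\mu$. If there are any, take one whose vertex $q$ comes last in $Y$. The tree path to this record is a candidate link with *origin* $u_i$ and *destination* $q$.

We scan the candidates in order of their origins. We keep one only if its destination is strictly later in $Y$ than all previous destinations. The kept paths, numbered in this order, are the *$(X,Y)$-links*.

The *stops* of a link are its records other than the root. The *time* of the last stop is its value. The time of any other stop, with vertex $v$ and value $\tau$, is $\mathrm{dep}_v(\tau)$. We give the origin time $a_X$. Thus, along each edge of a link, the time grows by at least the length of the edge.

**Finding a Selection.** A selection *violates* a link if the origin is left of it and the destination is right of it. A selection is *consistent* if it violates no link.

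Let $\mathrm{prev}(v)$ be the predecessor of $v$ on its line. Set $\mathrm{prev}(v)=s$ if $v$ is first on its line, and set $\mathrm{prev}(t)=t$. We build a digraph $D$ on $s$, $t$ and the vertices of the configuration, with the following arcs:

- $v\to\mathrm{prev}(v)$ for each vertex $v$ of the configuration;
- $v\to t$ for the last vertex $v$ of each of its lines;
- $p\to\mathrm{prev}(q)$ for each link with origin $p$ and destination $q$.

Call a vertex set of $D$ *closed* if it contains $s$, excludes $t$, and has no outgoing arc. The first two kinds of arcs force a closed set to be the set of left vertices of a selection. The third kind forces this selection to be consistent, since $q$ is right of a selection exactly when $\mathrm{prev}(q)$ is not left of it. Conversely, the left vertices of a consistent selection form a closed set.

One search from $s$ in $D$ therefore finds a consistent selection if there is one. In that case we output it and stop.

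**Generating Children.** A *halving* of a sequence chooses a power of two $h$, no larger than the length of the sequence. It cuts the sequence into consecutive blocks of $h$ entries, where the last block may be shorter. It then keeps either the odd-numbered or the even-numbered blocks.

For sequences $Y$ and $Z$ of distinct vertices, we define a subsequence $Y\wedge Z$ of $Y$. It consists of those common vertices $x$ for which no common vertex precedes $x$ in $Y$ and follows $x$ in $Z$.

> **Algorithm 2:** Children
>
> Try all combinations of the following choices.
>
> 1. Choose $X$ and $Y$, one of the first $k\kappa\lambda$ primes $M$, and a residue modulo $M$. Concatenate, in order, the stops of the $(X,Y)$-links whose numbers have this residue.
> 2. Apply at most $2k$ halvings.
> 3. Choose $\theta\in\{0,\mu,\dots,L-2\mu\}$. Keep the stops with vertex in $U$ and time in $[\theta,\theta+\mu)$. Among these, keep only the first stop of each vertex. Call the resulting vertex sequence $Z$.
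> 4. Do one of the following.
>    - *Add:* remove from $Z$ all vertices of the configuration, and add the line $(Z,\theta+2\mu,\theta+\mu)$.
>    - *Widen down:* replace a line $(T,a,b)$ with $\theta\le a-3\mu$ by $(Z\wedge T,\ \theta+2\mu,\ b)$.
>    - *Widen up:* replace a line $(T,a,b)$ with $\theta\ge b$ by $(T\wedge Z,\ a,\ \theta+\mu)$.
>
> Every outcome that is a configuration becomes a child.

If no node has a consistent selection, we report that $\mathrm{OPT}<L$.

### 4.2 Runtime

**Lemma 4.1.** *In one run of Algorithm 1, each vertex is extracted at most once per step and at most $\kappa$ times in total. The stops of a link have distinct vertices. For fixed $X$ and $Y$, each vertex occurs as a stop on at most $\kappa$ of the $(X,Y)$-links.*

*Proof.* An offer is at least the estimate of the vertex that makes it. Hence the extracted estimates are nondecreasing within a step, and an extracted vertex is neither changed nor reinserted in that step.

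Each touch of $v$ lowers $\lfloor\hat d(v)/\delta\rfloor$ to a value in $\{0,\dots,L/\delta\}$. So $v$ is touched at most $2\lambda R+1$ times. Batches of equal size are disjoint, and there are at most $\lambda$ sizes. Each touch therefore causes at most $\lambda$ extractions.

Along a tree path, records are created in order and their values do not decrease. Successive records of one vertex have strictly decreasing values, so no vertex repeats on a link. Finally, different $(X,Y)$-links lie in different trees, and each vertex has at most $\kappa$ records. ∎

**Lemma 4.2.** *The search tree has $(k\log n/\epsilon)^{O(k^3/\epsilon)}$ nodes, and it is explored in time $m\,(k\log n/\epsilon)^{O(k^3/\epsilon)}$.*

*Proof.* Give a line the weight $2+(b-a)/\mu$, which lies between $1$ and $R$. The total weight of a child exceeds that of its parent by at least one. So the depth is at most $kR=O(k^2/\epsilon)$.

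By Lemma 4.1, the sequence in Step 1 of Algorithm 2 has at most $\kappa n$ entries. A halving thus has $O(\log(\kappa n))$ options. All other choices together have $(k\log n/\epsilon)^{O(1)}$ options. Each node therefore has $(k\log n/\epsilon)^{O(k)}$ children.

A node needs at most $k+1$ runs of Algorithm 1, each taking time $O(\kappa m\log n)$. Extracting the links and searching $D$ takes time $O(k^2\kappa n)$. A child is built in time $O(k\kappa n)$. In particular, $Y\wedge Z$ is computed by scanning $Y$ and keeping the common vertices whose position in $Z$ is a new maximum. ∎

### 4.3 Correctness

We first show that every consistent selection solves the gap problem, whether or not our guesses were right. We then show that some node has a consistent selection if $\mathrm{OPT}\ge L$.

**The error of a path.** Fix a run of Algorithm 1. Let $\hat d^{\,i}$ denote the estimates after step $i$. Let $V_i$ be the set of vertices extracted in step $i$. These are exactly the vertices touched during the batch of $i$.

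**Lemma 4.3.** *Let $(u,v)$ be an edge whose offer $\tau=\mathrm{dep}_u(\hat d^{\,i}(u))+\omega(u,v)$ is at most $L$. Then:*

1. *$\hat d^{\,i}(v)\le\tau+\delta$.*
2. *If $u,v\in V_i$, then $\hat d^{\,i}(v)\le\tau$.*

*Moreover, every vertex $w\notin V_i$ satisfies $\hat d^{\,i-\mathrm{lsb}(i)}(w)\le\hat d^{\,i}(w)+\delta$.*

*Proof.* After its last change, $u$ was extracted and made the offer $\tau$. From then on, $\lfloor\hat d(v)/\delta\rfloor\le\lfloor\tau/\delta\rfloor$. This gives the first claim.

For the second claim, consider the extraction of $u$ in step $i$. If $v$ was extracted earlier in this step, then $\hat d(v)\le\hat d(u)\le\tau$. If $v$ is in $Q$ or is touched by this offer, its estimate becomes at most $\tau$. Otherwise $v$ is touched later in the step. This makes $\lfloor\hat d(v)/\delta\rfloor$ strictly smaller than $\lfloor\tau/\delta\rfloor$.

Finally, if $w\notin V_i$, then $\lfloor\hat d(w)/\delta\rfloor$ does not change during the batch of $i$. ∎

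Our departure functions are discontinuous. We therefore compare the estimates only with paths that tolerate a small delay.

**Definition 4.4.** A *schedule* is a walk $v_0,\dots,v_l$ with numbers $\tau_0\le\dots\le\tau_l$ such that
$$\mathrm{dep}_{v_g}(\tau_g+e)+\omega(v_g,v_{g+1})\le\tau_{g+1}+e\qquad\text{for all }g<l\text{ and }e\in[0,\mu].$$

**Lemma 4.5.** *Suppose a schedule starts at the root $r_y$ of $X$ with $\tau_0\ge a_X$, and ends at $v_l\in Y$ with $\tau_l\le b_Y-2\mu$. Then some $(X,Y)$-link has origin no later than $u_y$ and destination no earlier than $v_l$.*

*Proof.* Let $|i|$ be the number of ones in the binary expansion of $i$. We prove the following by induction on $i$.

> If $\hat d^{\,i}(v_g)\le\tau_g+e$ for some $g$ and some $e\ge0$ with $e+2\delta|i|\le\mu$, then $\hat d^{\,i}(v_l)\le\tau_l+e+2\delta|i|$.

For $i=0$ all estimates are infinite, so there is nothing to prove. Let $i>0$. All offers used below are at most $\tau_l+\mu\le L$.

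Suppose first that $v_g,\dots,v_l$ all lie in $V_i$. We apply Lemma 4.3(2) along the walk, using Definition 4.4 and the monotonicity of $\mathrm{dep}$. This gives $\hat d^{\,i}(v_l)\le\tau_l+e$.

Otherwise, let $v_h$ be the first of these vertices outside $V_i$. The same argument up to $v_{h-1}$, followed by Lemma 4.3(1), gives $\hat d^{\,i}(v_h)\le\tau_h+e+\delta$. This also holds if $h=g$. For $i'=i-\mathrm{lsb}(i)$, the last part of Lemma 4.3 gives
$$\hat d^{\,i'}(v_h)\le\tau_h+e+2\delta .$$
Since $|i'|=|i|-1$, the induction hypothesis applies with $e+2\delta$ in place of $e$. Estimates never increase, so the statement follows for $i$.

Now take $i=y$, $g=0$ and $e=0$. As $2\delta|y|\le\mu$, we obtain $\hat d^{\,y}(v_l)\le b_Y-\mu$. The record with this value lies in the tree of one of $r_1,\dots,r_y$. The candidate link of that tree has the required properties. If it was discarded, then a kept link has an earlier origin and a destination that is at least as late. ∎

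**Consistent selections.** The waiting rule slows paths down artificially. The next lemma shows that this costs only $O(\mu)$ per line, however often a path visits the line.

**Lemma 4.6.** *In any configuration, a consistent selection $F$ satisfies $d_{G-F}(s,t)\ge(1-\epsilon)L$.*

*Proof.* Suppose that $P$ is a simple $s$–$t$ path in $G-F$ of length less than $(1-\epsilon)L$. We traverse $P$ with a clock that starts at $0$ and advances by the length of each edge. When we arrive at time $\tau$ at a vertex on a line $(X,a,b)$ of the configuration, there are three cases.

- The visit is *early* if $\tau<a-3\mu$. We leave at time $\tau$.
- The visit is *central* if $a-3\mu\le\tau\le b-2\mu$. We leave at time $\max(\tau,a)$.
- The visit is *late* if $\tau>b-2\mu$. We leave at time $\max(\tau,b)$.

The clock never runs backwards, and all waiting takes place within the intervals $[a-3\mu,a]$ and $[b-2\mu,b]$ of the lines. So we reach $t$ by time
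$$(1-\epsilon)L+5k\mu\ \le\ L-3\mu .$$

Cut $P$ at its central visits. In each piece, replace the first vertex by its root and label it with its departure time. Label all other vertices with their arrival times.

Each piece is then a schedule. At an early visit we have $\tau+e<a-2\mu$, so $\mathrm{dep}(\tau+e)=\tau+e$. At a late visit we have $\mathrm{dep}(\tau+e)\le\max(\tau,b)+e$. Moreover, each piece starts at time at least $a_X$ on some line $X$, and ends at time at most $b_Y-2\mu$ on some line $Y$. This includes the dummy lines, so Lemma 4.5 applies to every piece.

Suppose that a piece starts left of $F$. Then the link given by Lemma 4.5 also starts left of $F$. By consistency, its destination is not right of $F$, and hence neither is the end of the piece. Since $P$ avoids $F$, the piece ends left of $F$.

The first piece starts at $s$, which is left of $F$. By induction, $t$ is not right of $F$. This is a contradiction. ∎

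**Valid lines.** From now on, fix any $F^*\subseteq U$ with $|F^*|\le k$ and $d_{G-F^*}(s,t)\ge L$. We call its elements *faults*, and write $d(v)=d_{G-F^*}(s,v)$ for $v\notin F^*$.

**Definition 4.7.** A line $(X,a,b)$ is *valid* if $X$ contains exactly one fault, every vertex before the fault has $d(v)\le a$, and every vertex after it has $d(v)>b$. A configuration is valid if all its lines are. Its *true selection* picks the fault of each line.

The same inequalities hold for the dummy lines, since $d(s)=0$ and $d(t)>L-\mu$.

To construct valid lines, we need a combinatorial fact about halvings. Consider a sequence in which each entry has an *in-bit* and an *out-bit*. We call it *threaded* if the first in-bit is $0$, the last out-bit is $1$, and each out-bit equals the next in-bit.

**Lemma 4.8.** *Let at most $q$ entries of a threaded sequence be marked, including all entries whose two bits differ. Then fewer than $q$ suitable halvings produce a sequence of the following form: unmarked entries with bits $(0,0)$, then one marked entry with bits $(0,1)$, then unmarked entries with bits $(1,1)$.*

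*Proof.* A threaded sequence has at least one marked entry. If it has exactly one, it is already of the required form. Otherwise, we show that one halving gives a threaded sequence with fewer marked entries.

Let $p<p'$ be the first and last marked positions. All entries before $p$ have bits $(0,0)$, and all entries after $p'$ have bits $(1,1)$. Choose $i\in[p,p'-1]$ that maximizes $h=\mathrm{lsb}(i)$. The numbers $i-h$ and $i+h$ are multiples of $2h$, so neither lies in $[p,p'-1]$. Hence
$$i-h<p\le i<p'\le i+h .$$
Thus all marked entries lie in the consecutive blocks $(i-h,i]$ and $(i,i+h]$, and both blocks contain one. The first block begins with in-bit $0$. The second, which may be truncated, ends with out-bit $1$.

If the out-bit at position $i$ is $1$, we keep the parity class of the first block. Otherwise we keep that of the second. In both cases, the kept one of these two blocks begins with $0$ and ends with $1$. It is preceded only by entries $(0,0)$ and followed only by entries $(1,1)$. So the result is threaded, and it has lost a marked entry. ∎

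**Lemma 4.9.** *Suppose that the true selection of a valid configuration violates a link. Then some choices in Steps 1–3 of Algorithm 2 make $(Z,\theta+2\mu,\theta+\mu)$ a valid line. Moreover, if its fault lies on a line $(T,a,b)$ of the configuration, then $\theta\le a-3\mu$ or $\theta\ge b$.*

*Proof.* Let $S$ be a violated link, and choose $X$ and $Y$ so that it is an $(X,Y)$-link.

*Isolating the link.* By Lemma 4.1, at most $k\kappa$ of the $(X,Y)$-links have a fault as a stop. For each such link other than $S$, take the absolute difference between its number and that of $S$. The product of these differences is less than $2^{k\kappa\lambda}$, so one of the first $k\kappa\lambda$ primes does not divide it. This is the standard hashing argument of [FKS84].

We choose this prime and the residue of the number of $S$. Then $S$ is retained, and no other retained link has a fault as a stop.

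*Low and high stops.* Consider a stop at a vertex $v\notin F^*$ with time $\tau$. Call it *low* if $d(v)\le\tau+\mu$, and *high* otherwise. We make three observations.

1. On a link, a stop that directly follows a low stop is low or a fault. This holds because the time grows by at least the edge length.
2. If the origin of a link is left of the true selection, then its first stop is low or a fault. Indeed, the origin is not a fault and has $d\le a_X$.
3. If the destination of a link is right of the true selection, then its last stop is high. Indeed, it has $d>b_Y$ and time at most $b_Y-\mu$.

Origins and destinations both increase with the number of the link. The retained links before $S$ therefore start left of the true selection, and all their stops are low. The retained links after $S$ end right of it, and all their stops are high. The link $S$ starts with a low stop or a fault, ends with a high stop, and contains at most $k$ faults.

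*Separating one fault.* In the concatenation, give low stops the out-bit $0$ and all other stops the out-bit $1$. Let each in-bit be the preceding out-bit, and let the first in-bit be $0$. This sequence is threaded.

By the preceding paragraph and observation 1, every entry with bits $(0,1)$ is a fault. So there are at most $k$ such entries, and at most $k-1$ entries with bits $(1,0)$. We mark all faults and all entries with bits $(1,0)$. By Lemma 4.8, fewer than $2k$ halvings leave a sequence of low stops, then a single fault $x$, then high stops.

*Fixing the time.* All stop times lie in $[0,L-2\mu]$. We choose $\theta$ so that the time of $x$ lies in $[\theta,\theta+\mu)$. Then $x$ survives Step 3. The surviving low stops have $d\le\theta+2\mu$, and the surviving high stops have $d>\theta+\mu$. So the line is valid.

Finally, $x$ is not the last stop of $S$, so its time is a value of $\mathrm{dep}_x$. If $x$ lies on $(T,a,b)$, every such value is less than $a-2\mu$ or at least $b$. Since $a$, $b$ and $\theta$ are multiples of $\mu$, we get $\theta\le a-3\mu$ or $\theta\ge b$. ∎

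**Lemma 4.10.** *If the true selection of a valid configuration is not consistent, then the configuration has a valid child.*

*Proof.* Take $Z$ and $\theta$ from Lemma 4.9, and let $x$ be the fault of $Z$.

Suppose first that $x$ lies on no line of the configuration. Then *Add* keeps $x$ and yields a valid line. The lines are disjoint and each contains a fault, so there are at most $k$ of them.

For the remaining case, we use the following fact.

> If $(Y_1,a_1,b_1)$ and $(Y_2,a_2,b_2)$ are valid lines with the same fault $x$, and $a_1\le b_2$, then $(Y_1\wedge Y_2,a_1,b_2)$ is valid.

Indeed, a vertex before $x$ in $Y_1$ has $d\le a_1\le b_2$, so it cannot follow $x$ in $Y_2$. Hence $x$ belongs to $Y_1\wedge Y_2$. By definition, the vertices of $Y_1\wedge Y_2$ appear in the same order in $Y_1$ and in $Y_2$. Those before $x$ therefore have $d\le a_1$, and those after $x$ have $d>b_2$.

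Now let $x$ lie on the line $(T,a,b)$, and recall that $a\le b+\mu$. If $\theta\le a-3\mu$, then $\theta+2\mu\le b$, and the fact shows that *Widen down* gives a valid line. Otherwise $\theta\ge b$ by Lemma 4.9. Then $a\le\theta+\mu$, and *Widen up* gives a valid line. ∎

**Lemma 4.11.** *Some node of the search tree has a consistent selection that is a subset of $F^*$.*

*Proof.* The empty configuration is valid, and the tree is finite. Take a valid node of maximum depth. By Lemma 4.10, its true selection is consistent. ∎

We can now prove the main result.

*Proof of Theorem 1.* By Lemmas 4.6 and 4.11, the algorithm solves the gap problem. We run it with accuracy $\epsilon/2$. The threshold $L$ ranges over the powers of $1+\epsilon/2$, from $1$ up to the first power that is at least $2nW$.

If the run for $L=1$ fails, then $\mathrm{OPT}=0$ and we output the empty set. If the run for the largest threshold succeeds, its output has distance at least $nW$ and hence disconnects $t$ from $s$.

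Otherwise, binary search finds a successful threshold $L$ whose successor fails. Then $\mathrm{OPT}<(1+\epsilon/2)L$, and the set found for $L$ has distance at least
$$(1-\epsilon/2)L\ \ge\ (1-\epsilon)\mathrm{OPT}.$$
This takes $O(\log(\log(nW)/\epsilon))$ runs, so Lemma 4.2 gives the first time bound.

For the second bound, note that every $c\ge1$ satisfies
$$(\lg n)^c\le\max\left(c^{2c},\ 2^{\sqrt{\lg n}\,\lg\lg n}\right).$$
The first term applies when $\lg n\le c^2$, and the second applies otherwise. We use this with $c=O(k^3/\epsilon)$. ∎

## 5 An Algorithm for General Costs

Each $v\in U$ now has a cost $c(v)\ge0$, and the total cost must not exceed $B\geq 0$. Only the choice of the selection changes.

### 5.1 Algorithm Description

At each node of the search tree, we give the arcs of $D$ infinite capacity. For each vertex $v$ of the configuration, we add an arc $\mathrm{prev}(v)\to v$ of capacity $c(v)$. We then compute a minimum $s$–$t$ cut.

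If its capacity is at most $B$, we output the selection whose left vertices form the source side. Otherwise we continue with the children from Algorithm 2.

### 5.2 Runtime

Each vertex is the origin of at most $k+1$ links, so the network has $O(kn)$ arcs. This is $O(km)$ in terms of the graph before the reductions of Section 2. The search tree is the same as in Lemma 4.2, and we compute one minimum cut per node.

### 5.3 Correctness

**Lemma 5.1.** *The minimum cut capacity equals the minimum cost of a consistent selection, or is infinite if there is none.*

*Proof.* A cut has finite capacity exactly when its source side is closed in $D$. Such a set consists of the left vertices of a consistent selection. The arc $\mathrm{prev}(v)\to v$ leaves it exactly when $v$ is picked. So the capacity of the cut equals the cost of the selection. ∎

*Proof of Theorem 2.* Every output is feasible, and by Lemma 4.6 it has distance at least $(1-\epsilon)L$.

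Conversely, let $F^*$ be a feasible set with $d_{G-F^*}(s,t)\ge L$. By Lemma 4.11, some node has a consistent selection contained in $F^*$. Its cost is at most $B$, so by Lemma 5.1 the algorithm produces an output. The binary search from the proof of Theorem 1 completes the argument. ∎

## A Related Work

**Length-Bounded Cuts.** One can also fix $L$ and minimize the number of deletions. Baier et al. [BEH+10] study the approximability of this version, and its complexity under structural parameters is studied in [DK18, BHK22]. Running our gap algorithm for $k=1,2,\dots$ gives a set no larger than an optimal nonempty $L$-bounded cut, and this set destroys all paths shorter than $(1-\epsilon)L$.

**Delays Instead of Deletions.** If lengths can be increased continuously at linear cost, the problem is solvable in polynomial time [FH77]. In the discrete model of Israeli and Wood [IW02], an attacked edge becomes longer by a prescribed amount. Our theorems cover this model: next to each deletable edge, add an undeletable copy with the increased length.

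**Sensitivity Oracles.** A distance sensitivity oracle reports distances under a given set of failures; see [DG24, HKIM24, DG26] for recent constructions. Such an oracle speeds up the evaluation of one candidate set, but does not by itself reduce the number of sets that must be tried.
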